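\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Cs}{\mathcal C}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Xs}{\mathcal X}
\newcommand{\Ys}{\mathcal Y}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\W}{\mathbf W}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\Triv}{\mathbf I}
\newcommand{\Lb}{\mathbf L}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\eps}{\varepsilon}

\title{Separation for all levels of navigational hierarchies}
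\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Navigational hierarchies classify the star-free languages by means of unary temporal logic. Each level consists of the languages definable with ``future'' and ``past'' modalities which may test the infix that they jump over against a language of the previous level. Level zero is a parameter, called the basis. For the two standard bases, level one is two-variable first-order logic, without or with successor, and level two adds betweenness predicates. For these bases, Place and Zeitoun proved that separation is decidable at level two and membership at level three. The higher levels remained open.

We prove that covering, and therefore separation and membership, are decidable at \emph{every} level of every navigational hierarchy whose basis is finite. The same holds for the infinite basis corresponding to successor and modular predicates. In particular, the level of a star-free language can be computed.

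The proof starts from the idea with which Place and Zeitoun solved separation for dot-depth two: a language is rated by the imprint of its best cover in a larger class. The ratings obtained in this way are not determined by their values on words, which is an obstacle to repeating the construction. We describe them by closure operators on matrices, and show that such descriptions can be nested any number of times.
\end{abstract}

\section{Introduction}

\noindent\textbf{Navigational hierarchies.}
Sch\"utzenberger's theorem~\cite{Sch65} tells us which regular languages are star-free. It does not tell us how complicated their descriptions have to be. The traditional measure is dot-depth, which counts alternations between concatenation and complement; see~\cite{BPol26} for recent work on it. Temporal logic provides another measure. Given a class of languages $\Cs$, consider the modalities ``at some later position'' and ``at some earlier position'', and allow each of them to require that the infix between the two positions belongs to a prescribed language of $\Cs$. The languages definable in this logic form a class $\TL(\Cs)$. Iterating the operator gives the \emph{navigational hierarchy of basis $\Cs$}, introduced by Place and Zeitoun~\cite{PZ25}:
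\[
\Cs\subseteq\TL(\Cs)\subseteq\TL^2(\Cs)\subseteq\TL^3(\Cs)\subseteq\cdots
\]

The two standard bases are $\ST=\{\emptyset,A^*\}$ and $\ST^+=\{\emptyset,\{\eps\},A^+,A^*\}$. Both hierarchies are strict and exhaust the star-free languages~\cite{PZ25}. Their first levels are older than the general definition. Level one is ordinary unary temporal logic, or equivalently two-variable first-order logic, without or with successor~\cite{EVW02}. Level two corresponds to the two-variable logics with betweenness predicates of Krebs, Lodaya, Pandya and Straubing~\cite{KLPS20}. The basic question about these hierarchies is \emph{membership}: can one decide whether a regular language belongs to a given level? The answer is positive for level one by a theorem of Th\'erien and Wilke~\cite{TW98}, and for level two by~\cite{KLPS20}.

\medskip\noindent\textbf{Separation.}
Further progress came from a harder problem. In $\Cs$-\emph{separation}, one is given two regular languages and looks for a language of $\Cs$ which includes the first and avoids the second. Membership for $\TL(\Cs)$ reduces to separation for $\Cs$~\cite{PZ24}. For the standard bases, separation is decidable at level one~\cite{PRZ13,PZ20} and at level two~\cite{PZ25}, so that membership is decidable at level three. To our knowledge, nothing more was known for these bases. For bases made of group languages with decidable separation, and for their extensions by $\{\eps\}$, membership is known to be decidable up to level two~\cite{PZ25}.

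The reduction of~\cite{PZ24} cannot be iterated, since it consumes a separation algorithm and only produces a membership algorithm. To handle all levels, we need a problem whose decidability passes from one level to the next.

\medskip\noindent\textbf{Contributions.}
We prove that \emph{covering}~\cite{PZ18}, a generalization of separation, is decidable at all levels of all finitely based navigational hierarchies. The algorithm is uniform in the level. We also treat the basis $\MOD^+$, generated by $\{\eps\}$ and the languages that count length modulo an integer. We do not treat arbitrary group bases.

Our starting point is the \emph{nesting of rating maps} from the work of Place and Zeitoun on dot-depth two~\cite[Section~6]{PZ21}. A rating map evaluates languages in a finite semiring $R$. The \emph{imprint} of a cover is the downward closure of the set of values of its members. Evaluating each language by the imprint of its best cover yields a new rating map, whose values are subsets of $R$. A question about a class thus becomes a question about a smaller class, with a richer rating map. As explained in~\cite{PZ21}, the new rating map need not be \emph{nice}, i.e., determined by its values on single words, and this prevents a direct iteration.

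We replace niceness by another finite description. A \emph{system} is a finite semiring in which some square matrices are declared closed, subject to three axioms. From a system $\Ss$, we build a system $\Ss^{\DA}$ on the downsets of its semiring. Our main technical result says that the imprints achievable in $\Ss$ by moving one level up are exactly described by $\Ss^{\DA}$ at the current level. Moreover, if closedness is decidable in $\Ss$, then it is decidable in $\Ss^{\DA}$. After $n$ nestings, a question about level $n$ has become a finite question about the basis.

We borrow several other ideas. The passage from logic to congruences rests on the characterization of $\TL(\Cs)$ in~\cite{PZ24}. The main axiom of systems is a form of Conway's product identity for the star~\cite{Con71}; a similar axiom governs stabilisation monoids~\cite{Col09}. Categories of idempotents come from the delay theorem of Straubing and Tilson~\cite{Str85,Til87}, which was applied to covering in~\cite{PZ20}. Our version of that theorem selects positions as in Krieger's marker lemma~\cite{Kri82}. Finally, Lemma~\ref{lem:local} is a form of Almeida's theorem on the locality of $\DA$~\cite{Alm96}.

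\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:main} states the main theorem and translates it into a problem about congruences. Systems are introduced in Section~\ref{sec:frame}. In Section~\ref{sec:nest}, we nest them, state the characterization of imprints and derive the main theorem. The two directions of the characterization are proved in Sections~\ref{sec:sound} and~\ref{sec:comp}. Section~\ref{sec:eff} shows that nesting is effective.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes, separation and covering}

We fix a finite nonempty alphabet $A$. A \emph{prevariety} is a nonempty class of regular languages over $A$ closed under Boolean operations and under left and right quotients by words. All congruences in the paper have finite index. A congruence \emph{recognizes} the unions of its classes. It is a \emph{$\Cs$-congruence} when all its classes belong to $\Cs$. Any finitely many languages of a prevariety $\Cs$ are recognized by a common $\Cs$-congruence, namely the intersection of their syntactic congruences.

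An instance of \emph{$\Cs$-covering} consists of a regular language $L$ and a finite set $\Lb$ of regular languages. It is positive when $L$ is included in a finite union of languages of $\Cs$, each of which is disjoint from some member of $\Lb$. For a prevariety, separation is the case where $\Lb$ is a singleton, and membership is the case $\Lb=\{A^*\setminus L\}$.

\begin{fact}\label{fct:cover}
Let $\Cs$ be a prevariety. An instance $(L,\Lb)$ of $\Cs$-covering is positive if and only if some $\Cs$-congruence has no class that meets all languages of $\{L\}\cup\Lb$.
\end{fact}

\begin{proof}
Given a cover, take a $\Cs$-congruence recognizing its members. Given a congruence, cover $L$ by the classes that meet it.
\end{proof}

A \emph{pseudovariety} is a class of finite monoids closed under finite products, submonoids and quotients. We write $\Triv$ for the pseudovariety of trivial monoids. The pseudovariety $\DA$ is defined by the identity $(st)^\omega t(st)^\omega=(st)^\omega$, where $x^\omega$ is the idempotent power of $x$. Equivalently, $M\in\DA$ when $ese=e$ for all $s\in M$ and all idempotents $e\in MsM$.

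\subsection{Graphs and congruences}

Graphs are finite and directed, and may have parallel edges. We write $G^+$ for the set of nonempty paths of a graph $G$. A \emph{loop} is a path whose two endpoints coincide. An alphabet is a graph with one vertex.

A \emph{semicategory} is a graph with an associative product, defined on pairs of consecutive edges and respecting endpoints. Its vertices and edges are called \emph{objects} and \emph{arrows}, and $\Ds(\alpha,\beta)$ is the set of arrows of $\Ds$ from $\alpha$ to $\beta$. It is a \emph{category} when each object $\alpha$ has an identity $1_\alpha$. Green's relations $\mathcal J$, $\mathcal R$ and $\mathcal L$ on arrows are those of the finite semigroup obtained by sending undefined products to a new zero. We use the standard facts that $xy\mathrel{\mathcal J}x$ implies $xy\mathrel{\mathcal R}x$, and that $xy\mathrel{\mathcal J}y$ implies $xy\mathrel{\mathcal L}y$.

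A \emph{congruence} on $G^+$ is an equivalence of finite index which is compatible with concatenation and only relates paths with the same source and the same target. Its quotient is a semicategory. The \emph{coarsest congruence} relates all such pairs of paths.

The next definition applies both to congruences on $G^+$ and to congruences on $A^*$. Let $\W$ be a pseudovariety. We call $\sim$ a \emph{$\W$-extension} of $\approx$ if it refines $\approx$ and, for every loop $z$ with $zz\sim z$, the \emph{local monoid}
\[
\{[zsz]_\sim\mid s\approx z\}
\]
belongs to $\W$. In the case of $A^*$, the words $z$ and $s$ may be empty. The definition immediately gives the following.

\begin{fact}\label{fct:refine}
If $\sim$ is a $\W$-extension of $\approx$ and $\approx'$ refines $\approx$, then ${\sim}\cap{\approx'}$ is a $\W$-extension of~$\approx'$.
\end{fact}

\section{Navigational hierarchies and main theorem}\label{sec:main}

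\subsection{The temporal operator}

A word $a_1\cdots a_m$ has positions $0,\dots,m+1$. Positions $0$ and $m+1$ satisfy the atomic formulas $\mathit{min}$ and $\mathit{max}$ respectively, and every other position $i$ satisfies the atomic formula $a_i$. Formulas over a class $\Cs$ are built from atomic ones with Boolean connectives and with modalities $\mathrm F_L$ and $\mathrm P_L$ for $L\in\Cs$. The formula $\mathrm F_L\,\varphi$ holds at $i$ if $\varphi$ holds at some $j>i$ such that $a_{i+1}\cdots a_{j-1}\in L$. The formula $\mathrm P_L\,\varphi$ holds at $i$ if $\varphi$ holds at some $j<i$ such that $a_{j+1}\cdots a_{i-1}\in L$. A formula defines the set of words in which it holds at position $0$, and these languages form the class $\TL(\Cs)$. We let $\TL^0(\Cs)=\Cs$ and $\TL^{n+1}(\Cs)=\TL(\TL^n(\Cs))$.

We need a single result about this logic. Let $\mu:A^*\to M$ be a morphism onto a finite monoid. A pair $(s,t)\in M^2$ is a \emph{$\Cs$-pair} if no language of $\Cs$ separates $\mu^{-1}(s)$ from $\mu^{-1}(t)$. The \emph{$\Cs$-orbit} of an idempotent $e\in M$ is the set of all $ese$ such that $(e,s)$ is a $\Cs$-pair. When $\Cs$ is a prevariety, this is a monoid with identity $e$.

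\begin{theorem}[Place and Zeitoun~\cite{PZ24}]\label{thm:orbits}
Let $\Cs$ be a prevariety. Then $\TL(\Cs)$ is a prevariety. A regular language belongs to it if and only if all $\Cs$-orbits of its syntactic morphism are in $\DA$.
\end{theorem}

\subsection{Main theorem}

Let $\MOD^+$ be the Boolean algebra generated by $\{\eps\}$ and the languages $\{w\mid |w|\equiv i\bmod d\}$. It is an infinite prevariety.

\begin{theorem}\label{thm:main}
Let $\Cs$ be a finite prevariety or the class $\MOD^+$. Covering, separation and membership are decidable for $\TL^n(\Cs)$ for every $n\geq1$, by an algorithm that takes $n$ as part of its input.
\end{theorem}

A marked concatenation $KaL$ is defined by $\mathrm F_K(a\wedge\mathrm F_L\,\mathit{max})$. Hence, every star-free language lies in some level, and we may test the levels in turn.

\begin{corollary}
Given a star-free language, one can compute the least level containing it in the navigational hierarchies of bases $\ST$ and $\ST^+$.
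\end{corollary}

\subsection{Towers}\label{sec:towers}

A \emph{tower of height $n$} is a sequence of congruences $\approx_0,\dots,\approx_n$ in which each $\approx_{i+1}$ is a $\DA$-extension of $\approx_i$. We call $\approx_0$ its \emph{bottom} and $\approx_n$ its \emph{top}.

\begin{proposition}\label{prop:towers}
Let $\Cs$ be a prevariety, and consider the towers of height $n$ on $A^*$ whose bottom is a $\Cs$-congruence. Their tops are $\TL^n(\Cs)$-congruences, and every $\TL^n(\Cs)$-congruence is refined by one of these tops.
\end{proposition}

\begin{proof}
By induction and Fact~\ref{fct:refine}, it suffices to treat $n=1$.

Let $\sim$ be a $\DA$-extension of a $\Cs$-congruence $\approx$, and let $\mu$ be the syntactic morphism of a $\sim$-class. Note that $\mu$ factors through $\sim$. Consider $\Cs$-pairs $(e,s_1)$ and $(e,s_2)$ with $e$ idempotent. For $i=1,2$, there are words $u_i\approx v_i$ with $\mu(u_i)=e$ and $\mu(v_i)=s_i$. Choose $z=(u_1u_2)^k$ with $k\geq1$ and $zz\sim z$. The words $t_1=v_1u_2(u_1u_2)^{k-1}$ and $t_2=u_1v_2(u_1u_2)^{k-1}$ satisfy $t_i\approx z$ and $\mu(zt_iz)=es_ie$. The identity of $\DA$ holds for the classes of $zt_1z$ and $zt_2z$, and hence for $es_1e$ and $es_2e$. By Theorem~\ref{thm:orbits}, $\sim$ is a $\TL(\Cs)$-congruence.

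Conversely, let $\mu_1,\dots,\mu_m$ be the syntactic morphisms of the classes of a $\TL(\Cs)$-congruence. Choose a $\Cs$-congruence $\approx$ recognizing a separator for each pair which is not a $\Cs$-pair, for each $\mu_i$. Then $u\approx v$ implies that $(\mu_i(u),\mu_i(v))$ is a $\Cs$-pair. Let $\sim$ be the intersection of $\approx$ with the kernels of the $\mu_i$. Its local monoid at $z$ embeds in the product of the $\Cs$-orbits of the $\mu_i(z)$, which is in $\DA$ by Theorem~\ref{thm:orbits}.
\end{proof}

Given an instance $(L,\Lb)$, compute a morphism $\mu:A^*\to M$ into a finite monoid recognizing all its languages. Let $\Theta\subseteq2^M$ consist of the sets that are disjoint from $\mu(K)$ for some $K\in\{L\}\cup\Lb$. Call a tower \emph{successful} if $\mu(K)\in\Theta$ for every class $K$ of its top. By Fact~\ref{fct:cover} and Proposition~\ref{prop:towers}, the instance is positive for $\TL^n(\Cs)$ if and only if there is a successful tower of height $n$ whose bottom is a $\Cs$-congruence. By Fact~\ref{fct:refine}, this bottom can be replaced by any finer one. When $\Cs$ is finite, we may thus take the finest $\Cs$-congruence.

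It will be convenient to eliminate the empty word. Let $B=A\cup\{\square\}$ for a new letter $\square$. Let $\mu(\square)=1$, and write $\bar u$ for the word obtained from $u\in B^*$ by erasing $\square$. For a congruence $\approx$ on $A^*$, define $\approx^\square$ on $B^+$ by $u\approx^\square v$ when $\bar u\approx\bar v$.

\begin{lemma}\label{lem:neutral}
There is a successful tower of height $n$ on $A^*$ with bottom $\approx$ if and only if there is one on $B^+$ with bottom $\approx^\square$.
\end{lemma}

\begin{proof}
Applying $\square$ to all congruences of a tower changes neither the local monoids nor the images of the classes under $\mu$. Conversely, consider a tower on $B^+$, and let $y\in\square^+$ be idempotent for its top. Define $p(a_1\cdots a_m)=ya_1y\cdots ya_my$, with $p(\eps)=y$. The words $p(uv)$ and $p(u)p(v)$ are equivalent for all congruences of the tower. Hence, their inverse images under $p$ are congruences on $A^*$, and the first one is $\approx$. The local monoid at $z$ embeds in the one at $p(z)$. Finally, $\mu(p(u))=\mu(u)$.
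\end{proof}

From now on, all congruences are on sets of nonempty paths.

\section{Framework: systems and bounds}\label{sec:frame}

\subsection{Systems}

Let $R$ be a finite semiring whose addition is idempotent. It is ordered by $r\leq s$ when $r+s=s$, and multiplication is monotone. This order is a lattice; we write $\wedge$ for its meet and $\top$ for its greatest element. Matrices have finite nonempty index sets and are compared entry by entry.

A \emph{system} $\Ss$ is such a semiring $R$, together with a class of square matrices over $R$, called \emph{closed}, satisfying the following axioms.
\begin{description}
\item[(S1)] If $Z$ is closed, then $ZZ\leq Z$.
\item[(S2)] For each index set, the matrix with all entries $\top$ is closed, and the entrywise meet of two closed matrices is closed.
\item[(S3)] If $Z$ is closed and $X,Y$ are rectangular matrices with $YX\leq Z$, then $XY+XZY$ is closed.
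\end{description}
By (S2), there is a least closed matrix $M^+$ above each square matrix $M$. The system is \emph{effective} if it comes with an algorithm deciding whether a matrix is closed. In this case, $M^+$ is computable by enumeration.

For example, declaring $Z$ closed exactly when $ZZ\leq Z$ gives an effective system, the \emph{plain system} on $R$.

\begin{fact}\label{fct:system}
The following hold in every system.
\begin{enumerate}
\item $M^+=M+MM^+$ for every square matrix $M$.
\item If $Z$ is closed and $g$ maps a finite nonempty set into its index set, then $(Z_{g(i),g(j)})_{i,j}$ is closed.
\end{enumerate}
\end{fact}

\begin{proof}
Apply (S3) with $X=M$, $Z=M^+$ and $Y$ the identity matrix. It shows that $M+MM^+$ is closed, and this matrix lies between $M$ and $M^+$ by (S1). For the second assertion, let $X$ be the $0/1$ matrix of $g$ and $Y=ZX^{\mathsf T}$. Then $YX\leq Z$ and $XY+XZY=XZX^{\mathsf T}$.
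\end{proof}

\subsection{Bounds}

A \emph{frame} in a semicategory $\Ds$ is a square matrix $(x_{ij})$ of arrows such that $x_{ij}x_{jk}=x_{ik}$ for all $i,j,k$. A frame of dimension one is an idempotent. An \emph{$\Ss$-bound on $\Ds$} is a map $\sigma$ from arrows to $R$ such that:
\begin{itemize}
\item $\sigma(x)\sigma(y)\leq\sigma(xy)$ for all consecutive arrows $x,y$ ($\sigma$ is \emph{lax});
\item for every frame $(x_{ij})$, the matrix $(\sigma(x_{ij}))$ is closed.
\end{itemize}

A \emph{valuation} of a graph $G$ maps its edges to $R$; we extend it multiplicatively to paths. Given a valuation $\rho$ and a congruence $\sim$ on $G^+$, an \emph{$\Ss$-bound for $({\sim},\rho)$} is an $\Ss$-bound $\sigma$ on the quotient such that $\rho(a)\leq\sigma(a)$ for every edge $a$. Here, $\sigma(w)$ stands for $\sigma([w]_\sim)$. It follows that $\rho(w)\leq\sigma(w)$ for all $w\in G^+$.

\begin{fact}\label{fct:finite}
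A lax map on a semicategory with $m$ arrows is a bound as soon as it sends frames of dimension at most $m^2$ to closed matrices.
\end{fact}

\begin{proof}
Fix an index $o$ of a frame. Since $x_{ij}=x_{io}x_{oj}$, two indices $i$ with the same pair $(x_{io},x_{oi})$ have the same row and the same column. Keep one index per pair and apply Fact~\ref{fct:system}.
\end{proof}

We shall mostly use (S3) through the next lemma.

\begin{lemma}\label{lem:sandwich}
Let $\sigma$ be a bound on $\Ds$. Consider arrows $d_{ij},h_j$ and elements $P_i,Q_i\in R$ such that $d_{ij}h_jd_{jk}=d_{ik}$ and $Q_jP_j\leq\sigma(h_j)$ for all $i,j,k$. Then the matrix $(P_i\,\sigma(d_{ij})\,Q_j)$ is closed.
\end{lemma}

\begin{proof}
Since $(d_{ij}h_j)$ is a frame, $Z=(\sigma(d_{ij}h_j))$ is closed. Let $N=(\sigma(d_{ij}))$, and view $P$ and $Q$ as diagonal matrices. We have $NQP\leq Z$ and $ZN\leq N$. Hence, (S3) applies to $X=P$ and $Y=NQ$, and $XY+XZY=PNQ$.
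\end{proof}

\section{Nesting of systems}\label{sec:nest}

We fix a system $\Ss$ with semiring $R$ and a pseudovariety $\W$. We are mainly interested in $\W=\DA$, but our algorithm also uses $\W=\Triv$.

\subsection{Definition}

For $X\subseteq R$, let $\dn X$ be the set of elements lying below an element of $X$. A \emph{downset} is a set $X$ with $X=\dn X$; it may be empty. Downsets form a finite semiring $R^\downarrow$, with union as addition and $XY=\dn\{xy\mid x\in X,\ y\in Y\}$ as multiplication. Its order is inclusion. A valuation $\rho$ in $R$ induces the valuation $\rho^\downarrow:a\mapsto\dn\{\rho(a)\}$ in $R^\downarrow$.

Let $\Xs$ be a square matrix over $R^\downarrow$. An \emph{object} of $\Xs$ is a pair $\alpha=(i_\alpha,f_\alpha)$, where $i_\alpha$ is an index and $f_\alpha\in\Xs_{i_\alpha i_\alpha}$ is a multiplicative idempotent. We abbreviate $\Xs_{i_\alpha i_\beta}$ to $\Xs_{\alpha\beta}$. A \emph{$\W$-model} of $\Xs$ consists of a category $\Ds$ on the objects of $\Xs$, with all monoids $\Ds(\alpha,\alpha)$ in $\W$, and of an $\Ss$-bound $\sigma$ on $\Ds$, such that for all objects $\alpha,\beta$:
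\begin{description}
\item[(M1)] $f_\alpha\leq\sigma(1_\alpha)$;
\item[(M2)] for each $r\in\Xs_{\alpha\beta}$, there is $d\in\Ds(\alpha,\beta)$ with $f_\alpha rf_\beta\leq\sigma(d)$;
\item[(M3)] $\sigma(d)\in\Xs_{\alpha\beta}$ for each $d\in\Ds(\alpha,\beta)$.
\end{description}
We say that $\Xs$ is \emph{$\W$-closed} if $\Xs\Xs\subseteq\Xs$ and $\Xs$ has a $\W$-model. A matrix without objects has the empty model. We write $\Ss^\W$ for $R^\downarrow$ equipped with the $\W$-closed matrices.

\begin{proposition}\label{prop:system}
$\Ss^\W$ is a system.
\end{proposition}

The proof uses a lemma that carries models from one matrix to another. We shall need it again later.

\begin{lemma}\label{lem:transport}
Let $\Zs$ be $\W$-closed and let $\Xs$ satisfy $\Xs\Xs\subseteq\Xs$. Suppose that each object $\alpha$ of $\Xs$ is given an object $\bar\alpha$ of $\Zs$ and elements $p_\alpha,q_\alpha\in R$, such that for all $\alpha,\beta$,
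\[
f_\alpha\leq p_\alpha f_{\bar\alpha}q_\alpha,\qquad
q_\alpha p_\alpha\leq f_{\bar\alpha},\qquad
q_\alpha\Xs_{\alpha\beta}\,p_\beta\subseteq\Zs_{\bar\alpha\bar\beta},\qquad
p_\alpha\Zs_{\bar\alpha\bar\beta}\,q_\beta\subseteq\Xs_{\alpha\beta}.
\]
Then $\Xs$ is $\W$-closed.
\end{lemma}

\begin{proof}
Let $(\Ds,\sigma)$ be a model of $\Zs$. Let $\Ds'(\alpha,\beta)$ be a copy of $\Ds(\bar\alpha,\bar\beta)$, and set $\sigma'(d)=p_\alpha\sigma(d)q_\beta$ on it. Since $q_\beta p_\beta\leq\sigma(1_{\bar\beta})$, the map $\sigma'$ is lax. It sends frames to closed matrices by Lemma~\ref{lem:sandwich}, with identities as the arrows $h_j$. The first hypothesis gives (M1) and the last one gives (M3). For (M2), let $r\in\Xs_{\alpha\beta}$. As $q_\alpha rp_\beta\in\Zs_{\bar\alpha\bar\beta}$, there is an arrow $d$ such that
\[
f_\alpha rf_\beta\leq p_\alpha f_{\bar\alpha}(q_\alpha rp_\beta)f_{\bar\beta}q_\beta\leq p_\alpha\sigma(d)q_\beta.\qedhere
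\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Axiom (S1) holds by definition. The greatest matrix has a model with one arrow between any two objects, valued $\top$. Given models $(\Ds,\sigma)$ and $(\Ds',\sigma')$ of two matrices, the arrow sets $\Ds(\alpha,\beta)\times\Ds'(\alpha,\beta)$ and the map $(d,d')\mapsto\sigma(d)\wedge\sigma'(d')$ form a model of their meet. This proves (S2).

For (S3), let $\Zs$ be $\W$-closed, $YX\subseteq\Zs$ and $\Xs=XY+X\Zs Y$. Replacing $X$ with $X+X\Zs$, we may assume that $\Xs=XY$ and $X\Zs\subseteq X$. In particular, $\Xs\Xs\subseteq\Xs$. Given an object $\alpha=(i,f)$, there are $j$, $x\in X_{ij}$ and $y\in Y_{ji}$ with $f\leq xy$. Choose $k\geq1$ such that $g=(yx)^k$ is idempotent, and let
\[
\bar\alpha=(j,g),\qquad p_\alpha=x(yx)^{k-1}\in X_{ij},\qquad q_\alpha=y\in Y_{ji}.
\]
Then $q_\alpha p_\alpha=g$ and $p_\alpha gq_\alpha=(xy)^{2k}\geq f$. The other hypotheses of Lemma~\ref{lem:transport} follow from $Y\Xs X\subseteq\Zs$ and $X\Zs Y\subseteq\Xs$.
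\end{proof}

\subsection{Characterization of imprints}

Suppose that $\sim$ refines $\approx$, and let $\sigma$ be a bound for $({\sim},\rho)$. Each $\approx$-class is covered by $\sim$-classes. Following~\cite{PZ21}, we rate it by the imprint of this cover. The next theorem identifies, up to enlargement, the ratings that arise from $\W$-extensions.

\begin{theorem}\label{thm:lift}
Let $G$ be a graph, $\rho$ a valuation of $G$ in $R$ and $\approx$ a congruence on $G^+$.
\begin{enumerate}
\item \emph{Soundness.} If $\sim$ is a $\W$-extension of $\approx$ and $\sigma$ is an $\Ss$-bound for $({\sim},\rho)$, then the map $\Sigma(u)=\dn\{\sigma(v)\mid v\approx u\}$ is an $\Ss^\W$-bound for $({\approx},\rho^\downarrow)$.
\item \emph{Completeness.} If $\Sigma$ is an $\Ss^\W$-bound for $({\approx},\rho^\downarrow)$, then there are a $\W$-extension $\sim$ of $\approx$ and an $\Ss$-bound $\sigma$ for $({\sim},\rho)$ such that $\sigma(u)\in\Sigma(u)$ for all $u\in G^+$.
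\end{enumerate}
\end{theorem}

The definition of a model puts no limit on its size, so the following statement also needs a proof. It is given in Section~\ref{sec:eff}.

\begin{theorem}\label{thm:eff}
If $\Ss$ is effective, then so is $\Ss^\DA$, uniformly in $\Ss$.
\end{theorem}

Before proving these two results, we deduce Theorem~\ref{thm:main} from them.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mu$, $M$ and $\Theta$ be as in Section~\ref{sec:towers}, and consider a congruence $\approx$ on $B^+$ or on $A^+$. Let $\Ss_0$ be the plain system on the semiring $2^M$, let $\rho_0(a)=\{\mu(a)\}$, and let $\Theta_0=\Theta$. Define
\[
\Ss_{k+1}=\Ss_k^\DA,\qquad\rho_{k+1}=\rho_k^\downarrow,\qquad\Theta_{k+1}=\{X\mid X\text{ is a downset included in }\Theta_k\}.
\]
Each $\Theta_k$ is a downset in the semiring of $\Ss_k$. For $0\leq k\leq n$, consider the following assertion.
\begin{quote}
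$(\ast_k)$\quad There is a tower of height $n-k$ with bottom $\approx$, whose top has an $\Ss_k$-bound for $\rho_k$ with all values in $\Theta_k$.
\end{quote}
In the plain system, the least bound for $\rho_0$ maps each class $K$ to $\mu(K)$. Hence, $(\ast_0)$ says that there is a successful tower of height $n$ with bottom $\approx$. Theorem~\ref{thm:lift}, applied to the last step of the tower, shows that $(\ast_k)$ and $(\ast_{k+1})$ are equivalent. Finally, $(\ast_n)$ says that $({\approx},\rho_n)$ has an $\Ss_n$-bound with values in $\Theta_n$. There are finitely many candidates, and each can be checked by Fact~\ref{fct:finite} and Theorem~\ref{thm:eff}. With Lemma~\ref{lem:neutral}, this proves Theorem~\ref{thm:main} for finite bases.

\medskip

We turn to $\MOD^+$. Every $\MOD^+$-congruence is refined by one which isolates $\eps$ and compares the lengths of nonempty words modulo some $d$. Towers with such a bottom are the same as towers on $A^+$ whose bottom has quotient $\mathbb Z/d\mathbb Z$. So the instance is positive if and only if $\{\mu(\eps)\}\in\Theta$ and, for some $d$, there is an $\Ss_n$-bound $\sigma$ for $\rho_n$ on $\mathbb Z/d\mathbb Z$ with values in $\Theta_n$. Let $F=\sum_{a\in A}\rho_n(a)$, and compute $k\geq1$ such that $E=F^k$ is idempotent. We show that it suffices to try $d=k$.

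Let $\sigma$ be a solution for $d$. We may assume that $k$ divides $d$. We have $F^j\leq\sigma(j)$ for $j\geq1$, so that $E\leq\sigma(j)$ whenever $k$ divides $j$. Let $T(j)=E\sigma(j)E$. Then $T(j)\leq\sigma(j)$. Also $T(j)\leq T(j+k)$ for all $j$, so by periodicity $T(j)$ depends only on $j$ modulo $k$. Since $E$ and $F$ commute,
\[
T(i)T(j)\leq T(i+j),\qquad FT(j)+T(j)F\leq T(j+1),\qquad F^j\leq T(j)\text{ for }j\geq k.
\]
Thus, $\sigma'(j)=F^j+T(j)$ for $1\leq j\leq k$ defines a lax map on $\mathbb Z/k\mathbb Z$. It satisfies $F\leq\sigma'(1)$ and takes its values in $\Theta_n$. A frame of $\mathbb Z/k\mathbb Z$ has the form $(g_j-g_i)$ for some integers $g_i$. The matrix $\Zs=(T(g_j-g_i))$ is closed by Lemma~\ref{lem:sandwich}, applied to $\sigma$ with $h_j=0$ and $P_j=Q_j=E$. The matrix $\Xs=(\sigma'(g_j-g_i))$ includes $\Zs$, has the same diagonal, and satisfies $\Xs\Xs\subseteq\Xs$ and $\Zs\Xs\Zs\subseteq\Zs$. As $\Ss_n=\Ss_{n-1}^\DA$, Lemma~\ref{lem:transport} applies with $\bar\alpha=\alpha$ and $p_\alpha=q_\alpha=f_\alpha$, and $\Xs$ is closed. Hence, $\sigma'$ is a solution for $k$.\qed

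\section{Soundness in Theorem~\ref{thm:lift}}\label{sec:sound}

Let $\sim$, $\sigma$ and $\Sigma$ be as in the first assertion. Clearly, $\Sigma$ is lax and $\rho^\downarrow(a)\subseteq\Sigma(a)$ for each edge $a$. Let $(x_{ij})$ be a frame of $\approx$-classes and $\Xs=(\Sigma(x_{ij}))$. Laxity gives $\Xs\Xs\subseteq\Xs$. It remains to build a model.

For each object $\alpha=(i,f)$, choose a loop $z_\alpha\in x_{ii}$ with $f\leq\sigma(z_\alpha)$. Both $f$ and $x_{ii}$ are idempotent, so we may replace $z_\alpha$ by a power and assume that $z_\alpha z_\alpha\sim z_\alpha$. Let
\[
\Ds(\alpha,\beta)=\{[z_\alpha wz_\beta]_\sim\mid w\in x_{i_\alpha i_\beta}\}.
\]
With the product of $\sim$-classes, this is a category with identities $[z_\alpha]_\sim$. The monoid $\Ds(\alpha,\alpha)$ is the local monoid at $z_\alpha$, so it belongs to $\W$. Frames of $\Ds$ are frames of $\sim$-classes, and therefore $\sigma$ induces a bound on $\Ds$.

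Condition (M1) holds by the choice of $z_\alpha$. If $r\in\Xs_{\alpha\beta}$, then $r\leq\sigma(w)$ for some $w\in x_{i_\alpha i_\beta}$, whence $f_\alpha rf_\beta\leq\sigma(z_\alpha wz_\beta)$. This is (M2). Condition (M3) holds because $z_\alpha wz_\beta\in x_{i_\alpha i_\beta}$.\qed

\section{Completeness in Theorem~\ref{thm:lift}}\label{sec:comp}

The proof has two parts. We first handle a single $\W$-closed matrix. We then reduce the general case to this one, by induction on the $\mathcal J$-classes of the quotient by $\approx$. Throughout the section, an empty path is equivalent only to itself, and valuations and $\Ss$-bounds give it the value $1$.

\subsection{Preliminary result}

\begin{proposition}\label{prop:delay}
Let $\Xs$ be a $\W$-closed matrix indexed by the vertices of a graph $G$. Let $\rho$ be a valuation with $\rho(a)\in\Xs_{vv'}$ for each edge $a$ from $v$ to $v'$. Then there are a $\W$-extension $\sim$ of the coarsest congruence and a bound $\tau$ for $({\sim},\rho)$ such that $\tau(w)\in\Xs_{vv'}$ for each nonempty path $w$ from $v$ to $v'$.
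\end{proposition}

Fix a model $(\Ds,\sigma)$ of $\Xs$. Since $\Xs\Xs\subseteq\Xs$, the value of every nonempty path lies in the corresponding entry of $\Xs$. The model only speaks of values surrounded by idempotents. We therefore look for positions in a path where idempotents can be inserted without changing its value. These positions have to be frequent, and recognizable from a bounded neighborhood.

\medskip\noindent\textbf{Patterns.}
Choose $n\geq2$ such that $r^n$ is idempotent for all $r\in R$. Let $k$ be larger than $|R|$ times the number of vertices. A nonempty path is \emph{unbordered} if none of its nonempty proper prefixes is a suffix. Distinct occurrences of such a path never \emph{overlap}, i.e., share an edge. We define two kinds of \emph{patterns}. Each has a distinguished position, its \emph{anchor}, which immediately follows one of its edges and carries an object of $\Xs$.
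\begin{enumerate}
\item An unbordered path $u$ with $|u|\geq k$. Two distinct nonempty prefixes $u'$ and $u'y$ of $u$ have the same target $v$ and the same value. Thus, $\rho(u')f=\rho(u')$ for $f=\rho(y)^n$. We fix such a choice, put the anchor after $u'$, and give it the object $(v,f)$.
\item A path $u^n$, where $u$ is an unbordered loop at a vertex $v$ and $|u|<k$. The anchor is at the end, and its object is $(v,\rho(u)^n)$.
\end{enumerate}

Every word is a product of a nonincreasing sequence of Lyndon words, and Lyndon words are unbordered~\cite[Chapter~5]{Lot83}. In a long enough path, either one of these factors has length at least $k$, or $n$ consecutive ones are equal. So there is $\ell$ such that each path of length $\ell$ contains a pattern. We only keep the patterns of length at most $\ell$, and we number them from $1$ to $t$.

In a path $w$, we \emph{select} occurrences in $t$ rounds. Round $i$ selects all occurrences of pattern $i$ which overlap no occurrence selected in an earlier round. This has three consequences.
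\begin{itemize}
\item Each occurrence of a pattern is selected or overlaps a selected one. Hence, any $3\ell$ consecutive edges contain a selected occurrence.
\item Whether an occurrence is selected depends only on the $t\ell$ edges on each side of it.
\item If two distinct selected occurrences overlap, then they are occurrences of the same pattern $u^n$ of the second kind, shifted by a multiple of $|u|$. In particular, distinct selected occurrences have distinct anchors.
\end{itemize}

Let $\lambda=(t+1)\ell$. A \emph{site} of $w$ is the anchor of a selected occurrence, provided that it is at distance at least $\lambda$ from both ends of $w$. The sites of a factor of $w$ are exactly the sites of $w$ lying in this factor at distance at least $\lambda$ from both its ends, and they carry the same objects. Call a path \emph{long} if its length is at least $\lambda'=2\lambda+3\ell$. Every long path has a site.

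\begin{lemma}\label{lem:insert}
Let $y$ be a factor of $w$, each end of which is a site or an end of $w$. Let $f$ and $f'$ be the idempotents carried by the ends of $y$, where an end of $w$ carries $1$. The product $f\rho(y)f'$ does not change if we insert, at every site strictly inside $y$, the idempotent of that site.
\end{lemma}

\begin{proof}
Take the selected occurrences whose anchors are sites in $y$, ends included. Group them into \emph{clusters}, the connected components for overlapping. Clusters occupy disjoint factors of $w$, and each insertion follows an edge of its own cluster. We may therefore treat each cluster separately.

If an end of $y$ is a site, then the edge just before it belongs to its cluster. Hence, a cluster with no anchor at an end of $y$ lies inside $y$.

A cluster of the first kind is a single occurrence. If its anchor is strictly inside $y$, then the insertion is absorbed by $\rho(u')$. A cluster of the second kind is a factor $u^j$ with $j\geq n$. All its anchors follow a copy of $u$ and carry the idempotent $g=\rho(u)^n$, which commutes with $\rho(u)$. If one of them is an end of $y$, then the inserted copies of $g$ are absorbed by $f=g$ or by $f'=g$. Otherwise, the cluster lies inside $y$ and they are absorbed by $\rho(u)^j$.
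\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delay}]
For all objects $\alpha,\beta$ and each nonempty path $y$ from $i_\alpha$ to $i_\beta$, use (M2) to fix an arrow $d(\alpha,y,\beta)\in\Ds(\alpha,\beta)$ whose image under $\sigma$ is at least $f_\alpha\rho(y)f_\beta$.

If $w$ has no site, let $\tau(w)=\rho(w)$. Otherwise, its sites cut it as $w_0w_1\cdots w_m$ and carry objects $\alpha_1,\dots,\alpha_m$. Let
\begin{gather*}
d(w)=1_{\alpha_1}\,d(\alpha_1,w_1,\alpha_2)\cdots d(\alpha_{m-1},w_{m-1},\alpha_m),\\
P(w)=\rho(w_0)f_{\alpha_1},\qquad Q(w)=f_{\alpha_m}\rho(w_m),\qquad\tau(w)=P(w)\,\sigma(d(w))\,Q(w).
\end{gather*}
By (M3), $\tau(w)$ lies in the required entry of $\Xs$. An edge $a$ has no site, so $\tau(a)=\rho(a)$.

We check that $\tau(u)\tau(v)\leq\tau(uv)$. This is clear if $uv$ has no site. Otherwise, the sites of $u$ form a possibly empty group of consecutive sites of $uv$, and so do those of $v$. In $\tau(u)\tau(v)$, each factor $y$ of $uv$ lying before, between or after these groups contributes $f\rho(y)f'$, in the notation of Lemma~\ref{lem:insert}. Insert the idempotents at the new sites, and duplicate idempotents as needed. Then bound each new factor $f_\alpha\rho(y')f_\beta$ between consecutive sites by $\sigma(d(\alpha,y',\beta))$. Laxity of $\sigma$ and (M1) show that the result is at most $\tau(uv)$.

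Let $u\sim v$ if $u=v$, or if both are long, have the same prefix and the same suffix of length $\lambda'$, and satisfy $d(u)=d(v)$. For a long path, this prefix determines the first site and $P$, and this suffix determines the last site and $Q$. Appending an edge multiplies $d$ on the right by an arrow that depends only on this edge and on the suffix, and symmetrically on the left. Hence, $\sim$ is a congruence and $\tau$ is constant on its classes. Moreover, for long $u$ and $v$,
\begin{equation}\label{eq:junction}
d(uv)=d(u)\,h\,d(v)\qquad\text{and}\qquad Q(u)P(v)\leq\sigma(h),
\end{equation}
where $h$ depends only on the suffix of $u$ and the prefix of $v$ of length $\lambda'$. The inequality comes from Lemma~\ref{lem:insert}.

Let $(u_{ij})$ represent a frame. Since $u_{ij}\sim u_{ii}^mu_{ij}u_{jj}^m$ for all $m$, these paths are long, the prefix of $u_{ij}$ depends only on $i$, and its suffix depends only on $j$. By~\eqref{eq:junction} and Lemma~\ref{lem:sandwich}, $(\tau(u_{ij}))$ is closed. So $\tau$ is a bound.

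Finally, let $zz\sim z$. Then $z$ is long, and all paths $x=zsz$ share their prefix and their suffix with $z$. Let $h$ be the arrow given by~\eqref{eq:junction} for $u=v=z$. The map $[x]_\sim\mapsto d(x)h$ preserves products. It is injective because $d(x)=d(xz)=d(x)hd(z)$. Thus, the local monoid at $z$ is isomorphic to a subsemigroup of some $\Ds(\alpha,\alpha)$. It is then a quotient of a submonoid of $\Ds(\alpha,\alpha)$, and belongs to $\W$.
\end{proof}

\subsection{Completeness proof}

Let $\Sigma$ be an $\Ss^\W$-bound for $({\approx},\rho^\downarrow)$. Green's relations refer to the quotient by $\approx$, and we identify a set of classes with its union. Call $U\subseteq G^+$ \emph{factorial} if it is a union of $\approx$-classes and contains the nonempty factors of its elements. Call it \emph{solved} if there are a $\W$-extension $\sim$ of $\approx$ and a bound $\sigma$ for $({\sim},\rho)$ with $\sigma(u)\in\Sigma(u)$ for all $u\in U$. We have to show that $G^+$ is solved.

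The empty set is solved by $\approx$ and the constant map $\top$. Let $U\neq G^+$ be factorial and solved by $({\sim_1},\sigma_1)$. Let $J$ be a $\mathcal J$-class which is maximal among those outside $U$. Then $U\cup J$ is factorial, and it suffices to prove that it is solved. We shall cut paths into blocks that $\sigma_1$ can handle, and apply Proposition~\ref{prop:delay} to sequences of blocks.

\medskip\noindent\textbf{Marks and states.}
A path is \emph{light} if it is empty or belongs to $U$. In a path, an occurrence of an edge $a$ is \emph{marked} if the prefix preceding it has a light suffix $v$ such that $va$ is not light. When we \emph{read $w$ after $c$}, the marks of $w$ are those it has in $cw$. The \emph{context} $c$ may be empty.

The \emph{state} $\st(c)$ consists of the $\approx$-class of $c$ and of the set of $\mathcal L$-classes of its nonempty light suffixes. There are finitely many states. The set $U$ is a union of $\mathcal L$-classes and $\mathcal L$ is compatible with right multiplication. Hence, $\st(c)$ and $a$ determine $\st(ca)$, and whether $a$ is marked after $c$.

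\begin{fact}\label{fct:marks}
Let $N$ be the index of $\approx$.
\begin{enumerate}
\item A factor without marks is light.
\item If $w\in U$ and $wy\approx w$, then $y$ has no mark when read after any $cw$. Consequently, a light factor has at most $N$ marks.
\item If $zsz\approx z$, then $\st(czsz)=\st(cz)$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) If a factor is not light, then its shortest prefix which is not light ends with a mark.

(2) Suppose that an edge $a$ of $y$ is marked, as witnessed by $v$. The path $va$ is not a factor of the light path $wy$. So $v$ begins with $c'w$, for a suffix $c'$ of $c$. Then $c'w$ is light, and so is $c'wy\approx c'w$. This is absurd, since $va$ is a prefix of $c'wy$. It follows that the prefixes of a light factor which end with a mark are pairwise inequivalent.

(3) A suffix of $czsz$ is either a suffix of $z$, or $yz$ for a suffix $y$ of $zs$, or $c'zsz$ for a suffix $c'$ of $c$. In the second case, it is $\mathcal L$-equivalent to $z$. In the third one, it is $\approx$-equivalent to $c'z$. So the suffixes of $czsz$ and of $cz$ represent the same $\mathcal L$-classes.
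\end{proof}

\noindent\textbf{The graph of blocks.}
We define a graph $H$. Its vertices are the states $v=\st(c)$ for $c\in J$, and we write $x_v=[c]_\approx$. Suppose that $c,cua\in J$ and that the last edge $a$ is the only mark of $ua$ read after $c$. Then $H$ has an edge
\[
(\st(c),\ [u]_{\sim_1},\ a,\ \st(cua))
\]
from $\st(c)$ to $\st(cua)$. Its \emph{type} is $[ua]_\approx$, and we give it the value $\sigma_1(u)\rho(a)$. Since $u$ is light, this value belongs to $\Sigma(ua)$.

The type of a nonempty path of $H$ is the product of the types of its edges. If it leads from $v$ to $v'$, its type $y$ satisfies $x_vy=x_{v'}$. If it has more than $N$ edges, then $y$ lies in $J$. Indeed, concatenating witnesses $ua$ of its edges gives a path of class $y$ which has more than $N$ marks after any context of state $v$. This path is not light, and it is a factor of a path in $J$.

\begin{lemma}\label{lem:blocks}
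The coarsest congruence on $H^+$ has a $\W$-extension $\equiv$, with a bound $\tau$ for the above valuation, satisfying the following property. For each nonempty path $\pi$ from $v$ to $v'$, there is a $\approx$-class $y$ such that $x_vy=x_{v'}$ and $\tau(\pi)\in\Sigma(y)$.
\end{lemma}

\begin{proof}
The $\mathcal R$-class of $x_v$ is constant along edges. Hence, $H$ is a disjoint union of graphs in which all $x_v$ are $\mathcal R$-equivalent, and we treat one of them at a time.

Let $Y_{vv'}$ be the set of classes $y$ with $x_vy=x_{v'}$ which either lie in $J$ or are the type of a nonempty path from $v$ to $v'$. We have $Y_{vv'}Y_{v'v''}\subseteq Y_{vv''}$: a product which has a factor in $J$ and is a factor of $x_{v''}$ lies in $J$. Thus, the matrix defined by $\Ys_{vv'}=\bigcup_{y\in Y_{vv'}}\Sigma(y)$ satisfies $\Ys\Ys\subseteq\Ys$. Its entries contain the values of the corresponding edges. By Proposition~\ref{prop:delay}, it suffices to show that $\Ys$ has a model, and we may assume that it has objects.

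Let $\alpha=(v,f)$ be an object, and write $x_\alpha=x_v$. We have $f\in\Sigma(y)$ for some $y\in Y_{vv}$. The idempotent $e_\alpha=y^\omega$ lies in $J$, since $y^m$ does for $m>N$. It satisfies $f\in\Sigma(e_\alpha)$ and $x_\alpha e_\alpha=x_\alpha$. Hence, $x_\alpha\mathrel{\mathcal L}e_\alpha$, and there is a class $t_\alpha$ with $t_\alpha x_\alpha=e_\alpha$.

Let $y_{\alpha\beta}=t_\alpha x_\beta$. From $x_\alpha t_\alpha x_\alpha=x_\alpha$ and $x_\beta\mathrel{\mathcal R}x_\alpha$, we get $x_\alpha y_{\alpha\beta}=x_\beta$. It follows that $y_{\alpha\beta}$ lies in $J$, and that $y_{\alpha\beta}y_{\beta\gamma}=t_\alpha x_\gamma=y_{\alpha\gamma}$. So $(y_{\alpha\beta})$ is a frame. The matrix $\Zs=(\Sigma(y_{\alpha\beta}))$ is therefore $\W$-closed, and $\Sigma(y_{\alpha\beta})\subseteq\Ys_{\alpha\beta}$. Moreover, $x_\alpha y=x_\beta$ implies
\[
e_\alpha ye_\beta=t_\alpha x_\alpha ye_\beta=t_\alpha x_\beta=y_{\alpha\beta},
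\]
so that $f_\alpha\Ys_{\alpha\beta}f_\beta\subseteq\Sigma(y_{\alpha\beta})$. As $y_{\alpha\alpha}=e_\alpha$, the pair $\bar\alpha=(\alpha,f_\alpha)$ is an object of $\Zs$. We conclude with Lemma~\ref{lem:transport}, for $p_\alpha=q_\alpha=f_\alpha$.
\end{proof}

\noindent\textbf{The congruence and the bound.}
Let $w\in G^+$ be read after $c$. We define its \emph{profile} and an element $\val(c,w)\in R$.
\begin{itemize}
\item If $cw\notin U\cup J$, the profile is a special symbol and $\val(c,w)=\top$.
\item If $cw\in U\cup J$ and $w$ has no mark, the profile is $[w]_{\sim_1}$ and $\val(c,w)=\sigma_1(w)$.
\item Otherwise, write $w=w_0a_1w_1\cdots a_mw_m$, where $a_1,\dots,a_m$ are the marks. A prefix of $cw$ ending with a mark is not light, so it lies in $J$. Hence, $w_1a_2,\dots,w_{m-1}a_m$ define a possibly empty path $\pi$ of $H$ starting at $\st(cw_0a_1)$, the \emph{trace}. The \emph{head} consists of $[w_0]_{\sim_1}$, $a_1$ and the source of $\pi$. The \emph{tail} consists of the target of $\pi$ and $[w_m]_{\sim_1}$. The profile consists of the head, $[\pi]_\equiv$ and the tail, and
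\[
\val(c,w)=\sigma_1(w_0)\rho(a_1)\cdot\tau(\pi)\cdot\sigma_1(w_m).
\]
\end{itemize}
The profile depends on $c$ only through $\st(c)$, and it determines $\val(c,w)$.

When $cuv\in U\cup J$, the profile of $uv$ after $c$ is determined by those of $u$ after $c$ and of $v$ after $cu$. If both have marks, the tail of $u$ and the head of $v$ form an edge of $H$, the \emph{junction}, which connects the two traces. If only one has marks, the other is absorbed in its head or its tail. If neither has, their $\sim_1$-classes are multiplied. Since $\sigma_1$ and $\tau$ are bounds, we get in each case
\begin{equation}\label{eq:lax}
\val(c,u)\,\val(cu,v)\leq\val(c,uv).
\end{equation}
This inequality is trivial when $cuv\notin U\cup J$.

Let $u\sim v$ if $u\sim_1v$ and, for every context $c$, we have $\st(cu)=\st(cv)$ and $u,v$ have the same profile after $c$. By the above, $\sim$ is a congruence. Define
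\[
\sigma(w)=\bigwedge_c\val(c,w),
\]
where $c$ ranges over all paths ending at the source of $w$. This map is constant on $\sim$-classes and satisfies $\rho(a)\leq\sigma(a)$ for every edge $a$. It is lax by~\eqref{eq:lax}. The next three lemmas show that $({\sim},\sigma)$ solves $U\cup J$.

\begin{lemma}
For every $w\in U\cup J$, we have $\sigma(w)\in\Sigma(w)$.
\end{lemma}

\begin{proof}
Let $c$ be empty. It suffices to show that $\val(c,w)\in\Sigma(w)$. If $w$ has no mark, then $w\in U$ and $\val(c,w)=\sigma_1(w)\in\Sigma(w)$. Otherwise, $w_0$ and $w_m$ are light, and the claim follows from the laxity of $\Sigma$ when the trace $\pi$ is empty. When it is not, Lemma~\ref{lem:blocks} gives a path $y$ with $\tau(\pi)\in\Sigma(y)$ and $w_0a_1y\approx w_0a_1\cdots w_{m-1}a_m$. Then $\val(c,w)\in\Sigma(w_0a_1yw_m)=\Sigma(w)$.
\end{proof}

\begin{lemma}
The map $\sigma$ sends frames to closed matrices.
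\end{lemma}

\begin{proof}
Let $(u_{jk})$ represent a frame of $\sim$-classes, and let $M=(\sigma(u_{jk}))$. Fix an index $i$ and a context $c$ for $u_{ii}$. Let $c_j=cu_{ij}$, so that $\st(c_ju_{jk})=\st(c_k)$. We claim that the matrix $B=(\val(c_j,u_{jk}))_{j,k}$ is closed.

Since $c_k\approx c_ju_{jk}$, either all $c_j$ are in $U\cup J$ or none is. In the second case, all entries of $B$ are $\top$. In the first one, read each $u_{jk}$ after $c_j$. Since $u_{jk}\sim u_{jl}u_{lm}u_{mk}$, either all of them have marks or none has. If none has, then $B=(\sigma_1(u_{jk}))$ is closed, because $\sim$ refines $\sim_1$.

Assume that all have marks, and let $\pi_{jk}$ be their traces. Since $u_{jk}\sim u_{jj}u_{jk}u_{kk}$, the head of $u_{jk}$ depends only on $j$ and its tail depends only on $k$. Hence, $B_{jk}=P_j\tau(\pi_{jk})Q_k$, where $P_j$ and $Q_k$ are the contributions of the head and of the tail. Let $h_k$ be the junction of the tail and the head of index $k$. We have $Q_kP_k\leq\tau(h_k)$ and $\pi_{jk}h_k\pi_{kl}\equiv\pi_{jl}$. In particular, the traces are nonempty. By Lemma~\ref{lem:sandwich}, $B$ is closed, which proves the claim.

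As $M\leq B$, we get $M^+\leq B$. Fact~\ref{fct:system} and~\eqref{eq:lax} now yield
\[
M^+_{ik}\leq M_{ik}+\sum_jM_{ij}B_{jk}\leq\val(c,u_{ik})+\sum_j\val(c,u_{ij})\val(c_j,u_{jk})\leq\val(c,u_{ik}).
\]
This holds for all $i$, $k$ and $c$. Therefore, $M^+=M$.
\end{proof}

\begin{lemma}
The congruence $\sim$ is a $\W$-extension of $\approx$.
\end{lemma}

\begin{proof}
Let $zz\sim z$, and let $\Lambda$ be the local monoid at $z$. Its elements are represented by the paths $x=zsz$ with $s\approx z$. They satisfy $x\approx z$ and $x\sim zx\sim xz$. Moreover, $\st(cx)=\st(cz)$ for every context $c$, by Fact~\ref{fct:marks}. It suffices to show that morphisms into monoids of $\W$ distinguish the elements of $\Lambda$. One such morphism is $x\mapsto[x]_{\sim_1}$. We fix $c$ and examine the profile of $x$ after $c$, which is that of $zx$.

If $cz\notin U\cup J$, this profile does not depend on $x$. Assume that $cz\in U\cup J$. If $z\in U$, then $x$ has no mark after $cz$ by Fact~\ref{fct:marks}, and the profile is determined by $[x]_{\sim_1}$.

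Suppose that $z\notin U$, and read $x$ after $cz$. It has a mark; let $\pi(x)$ be its trace. Since $x\sim zxz$ and $\st(czx)=\st(cz)$, its head and its tail are those of $z$. Let $h$ be their junction. The map $x\mapsto[\pi(x)h]_\equiv$ is a morphism from $\Lambda$ into the local monoid of $\equiv$ at $\pi(z)h$, which belongs to $\W$. It determines the profile of $x$ after $cz$, because $\pi(x)\equiv\pi(x)h\pi(z)$. Hence, it determines the profile of $zx$ after $c$.
\end{proof}

This completes the induction, and the proof of Theorem~\ref{thm:lift}.

\section{Proof of Theorem~\ref{thm:eff}}\label{sec:eff}

Let $\Ss$ be effective. We first observe that $\Triv$-closedness is easy to test. We then reduce $\DA$-closedness to it, by applying Theorem~\ref{thm:lift} with $\W=\Triv$.

\begin{lemma}\label{lem:trivial}
Let $\Xs$ be a square matrix of nonempty downsets with $\Xs\Xs\subseteq\Xs$. Let $M$ be the matrix indexed by its objects defined by $M_{\alpha\beta}=\sum_{r\in\Xs_{\alpha\beta}}f_\alpha rf_\beta$. Then $\Xs$ is $\Triv$-closed if and only if $M^+_{\alpha\beta}\in\Xs_{\alpha\beta}$ for all $\alpha,\beta$.
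\end{lemma}

\begin{proof}
In an $\Triv$-model $(\Ds,\sigma)$, all sets $\Ds(\alpha,\beta)$ are nonempty by (M2). They are singletons: if $d,d'\in\Ds(\alpha,\beta)$ and $e\in\Ds(\beta,\alpha)$, then $d=ded'=d'$. So the arrows form a frame. Its image under $\sigma$ is closed and lies above $M$, hence above $M^+$, and we conclude by (M3). Conversely, take one arrow from $\alpha$ to $\beta$ and give it the value $M^+_{\alpha\beta}$. This is a bound by (S1) and Fact~\ref{fct:system}, and it satisfies (M1)--(M3).
\end{proof}

\begin{lemma}\label{lem:local}
Let $\Ds$ be a category with all monoids $\Ds(\alpha,\alpha)$ in $\DA$. Let $\theta$ map the paths of a graph to $\Ds$, preserving products and identities. If $z$ and $y$ are loops at the same vertex, $\theta(z)$ is idempotent and each edge of $y$ occurs in $z$, then $\theta(zyz)=\theta(z)$.
\end{lemma}

\begin{proof}
Let $e=\theta(z)$. We prove by induction that for each prefix $u$ of $y$, there is an arrow $x$ with $e\theta(u)x=e$. This is clear when $u$ is empty. Assume it for $u$, let $a$ be the next edge of $y$, and write $z=paq$. The arrow $g=xe\theta(u)$ is idempotent, and $e\theta(u)g=e\theta(u)$. Moreover,
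\[
g=xee\theta(u)=(x\theta(p))\cdot\theta(aqp)\cdot\theta(aqu),
\]
and the three factors belong to the same monoid $\Ds(\alpha,\alpha)$. Hence, $g\theta(aqp)g=g$. We obtain
\[
e=e\theta(u)gx=e\theta(u)g\theta(aqp)gx=e\theta(ua)\cdot\theta(qp)gx,
\]
which completes the induction. For $u=y$, we find that $\theta(y)$ is a factor of $e$ in a monoid of $\DA$. Thus, $e\theta(y)e=e$.
\end{proof}

Let $\Xs$ be a square matrix over $R^\downarrow$. We can test whether $\Xs\Xs\subseteq\Xs$, so assume that this holds. Let $G$ be the graph whose vertices are the objects of $\Xs$, with an edge $(\alpha,r,\beta)$ from $\alpha$ to $\beta$ for each $r\in\Xs_{\alpha\beta}$. Let $\rho$ give this edge the value $f_\alpha rf_\beta$. Let $u\approx v$ when $u$ and $v$ have the same source, the same target and the same set of edges.

\begin{lemma}\label{lem:content}
The following are equivalent.
\begin{enumerate}
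\item $\Xs$ has a $\DA$-model.
\item There are an $\Triv$-extension $\sim$ of $\approx$ and an $\Ss$-bound $\sigma$ for $({\sim},\rho)$ with $\sigma(w)\in\Xs_{\alpha\beta}$ for each nonempty path $w$ from $\alpha$ to $\beta$.
\item There is an $\Ss^\Triv$-bound $\Sigma$ for $({\approx},\rho^\downarrow)$ with $\Sigma(w)\subseteq\Xs_{\alpha\beta}$ for each nonempty path $w$ from $\alpha$ to $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last two assertions are equivalent by Theorem~\ref{thm:lift}.

Let $(\Ds,\sigma)$ be a $\DA$-model. Map each edge of $G$ to an arrow given by (M2), and extend this to a map $\theta$ on paths. Let $u\sim v$ when $u\approx v$ and $\theta(u)=\theta(v)$. By Lemma~\ref{lem:local}, $\sim$ is an $\Triv$-extension of $\approx$, and $\sigma\circ\theta$ is a bound as required in (2).

Conversely, assume (2). For each object $\alpha$, let $z_\alpha$ be a power of the edge $(\alpha,f_\alpha,\alpha)$ which is idempotent for $\sim$. Let $\Ds(\alpha,\beta)$ consist of the classes $[z_\alpha wz_\beta]_\sim$, where $w$ is a path from $\alpha$ to $\beta$. This is a category, and $\sigma$ induces a bound on it satisfying (M1)--(M3). For $s,t\in\Ds(\alpha,\alpha)$, the classes $e=(st)^\omega$ and $ete$ lie in the same $\approx$-class. As $\sim$ is an $\Triv$-extension, $ete=e$. So $\Ds(\alpha,\alpha)\in\DA$.
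\end{proof}

It remains to decide the third assertion. The quotient by $\approx$ is computable, and there are finitely many maps $\Sigma$ from it to $R^\downarrow$. We discard those which are not lax, or which violate $\rho^\downarrow(a)\subseteq\Sigma(a)$ or $\Sigma(w)\subseteq\Xs_{\alpha\beta}$. The remaining ones have nonempty values. By Proposition~\ref{prop:system} and Fact~\ref{fct:finite}, only finitely many frames have to be examined. Lemma~\ref{lem:trivial} handles each of them, using the algorithm for $\Ss$ to compute $M^+$. This proves Theorem~\ref{thm:eff}.\qed

\section{Conclusion}

Covering, separation and membership are decidable throughout every navigational hierarchy whose basis is finite or equal to $\MOD^+$. The proof iterates the nesting of rating maps of~\cite{PZ21}, with closed matrices recording what the upper levels cannot distinguish.

Three questions remain open. First, each nesting passes to a semiring of downsets, so the algorithm is very expensive, and we do not know the complexity of the problems. Second, for general group bases the quotients, and hence the frames, have unbounded size, and we only know how to limit them for $\MOD^+$. Third, Theorem~\ref{thm:lift} holds for every pseudovariety $\W$. The same algorithm therefore handles towers of $\W$-extensions whenever $\Ss\mapsto\Ss^\W$ preserves effectiveness. The $\mathcal L$-trivial and $\mathcal R$-trivial monoids are the natural next cases, as they correspond to the pure future and pure past fragments of the logic~\cite{PZ24}.

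\end{document}
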